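\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\W}{\mathsf{W}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

\title{Pointwise Spectral Asymptotics out of the Diagonal:\\ Minimal Smoothness and the Singular Zone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $e_h(x,y,\tau)$ be the kernel of the spectral projector of a semiclassical second order elliptic operator, with no microhyperbolicity assumed. For $d\ge3$ we prove Weyl asymptotics with remainder $O(h^{1-d})$, uniformly in $x,y$, as soon as the first derivatives of the coefficients have continuity modulus $O(|\log r|^{-1})$. This modulus cannot be weakened. For $d=2$ and smooth coefficients we give one formula with the sharp remainder $O(h^{-1})$ in all zones, including the singular zone, where the known remainder was $O(h^{-16/15})$.

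The proofs rely on multiplier estimates for the resolvent, commutation with rotations and dilations, and a Hadamard parametrix.
\end{abstract}

\section{Introduction}\label{s1}

Let $d\ge2$ and let $A$ be a self-adjoint operator which in $B(0,1)\subset\bR^d$ is given by\footnote{That is, $A$ acts in $L^2$ of a space containing the ball, its domain contains the $\sH^2$-functions compactly supported in the ball, it acts on them by (\ref{A}), and all elements of its domain are locally $\sH^2$ in the ball. Here $\sH^s$ are the Sobolev spaces.}
\begin{equation}\label{A}
A=\sum_{j,k}\bigl(hD_j-V_j(x)\bigr)g^{jk}(x)\bigl(hD_k-V_k(x)\bigr)+V(x),\qquad g^{jk}=g^{kj}.
\end{equation}
We assume that $(g^{jk})\ge M^{-1}$ and that each coefficient $f\in\{g^{jk},V_j,V\}$ is real, Lipschitz and satisfies almost everywhere
\begin{equation}\label{reg}
|f|+|\nabla f|\le M,\qquad |\nabla f(x)-\nabla f(x')|\le\omega(|x-x'|),
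\end{equation}
with non-decreasing $\omega\le2M$. The choice $\omega=2M$ gives the whole Lipschitz class. We compare the Schwartz kernel $e_h(x,y,\tau)$ of the spectral projector of $A$ with the Weyl expression
\begin{gather}
e^\W_h(x,y,\tau)=(2\pi h)^{-d}\int_{\{a(\frac12(x+y),\xi)<\tau\}}e^{ih^{-1}(x-y)\cdot\xi}\,d\xi,\label{weyl}\\
a(x,\xi)=\sum_{j,k}g^{jk}(x)\bigl(\xi_j-V_j(x)\bigr)\bigl(\xi_k-V_k(x)\bigr)+V(x).
\end{gather}

For smooth coefficients, under the microhyperbolicity condition
\begin{equation}\label{mh}
|V-\tau|+|\nabla V|\ge\epsilon,
\end{equation}
Ivrii \cite[Theorem 1.1]{I} proved that $e_h-e^\W_h$ is $O(h^{1-d})$ for $d\ge3$ and $O(h^{-4/3})$ for $d=2$. For $d=2$ he reached $O(h^{-1})$ by adding a correction term \cite[Theorem 1.2]{I}, except in the \emph{singular zone}, where two trajectories from $y$ to $x$ almost merge. There his remainder is as large as $O(h^{-16/15})$. For $-h^2\Delta+V$ with smooth $V$, Deleporte and Lambert \cite{DL} treated the points at distance $O(h^{2/3})$ from a regular point of $\{V=\tau\}$.

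For irregular coefficients, sharp remainders are known for \emph{traces}. Bronstein and Ivrii \cite{BI} obtained them for $\omega(r)=O(|\log r|^{-1})$; see also Mikkelsen \cite{Mik}. Such proofs frame $A$ between two smooth operators. This is not available pointwise, because $e_h(x,x,\tau)$ is not monotone in the operator (cf.\ \cite[Remark 5.13]{I3}). The closest pointwise results we know concern high energies, which here means $V=V_j=0$. For Lipschitz coefficients, Miyazaki \cite{Miy} has the remainder $O(h^{\theta-d})$ on the diagonal for each $\theta<1$, and Smith \cite{Sm} has the sharp $L^\infty$ bound for spectral clusters.

None of our theorems assumes (\ref{mh}).

\begin{theorem}\label{t1}
Let \textup{(\ref{reg})} be fulfilled and $|\tau|\le M$. Then for $x,y\in B(0,\frac12)$, $|x-y|\le\epsilon$ and $h\le\epsilon$
\begin{equation}\label{main}
|e_h(x,y,\tau)-e^\W_h(x,y,\tau)|\le C
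\begin{cases}
h^{1-d}\bigl(1+\omega(h^{1/2})|\log h|\bigr)& d\ge3,\\
h^{-4/3}& d=2,
\end{cases}
\end{equation}
where $C$ and $\epsilon>0$ depend only on $d$ and $M$. In particular, for $d\ge3$ the remainder is $O(h^{1-d})$ if $\omega(r)=O(|\log r|^{-1})$, and $O(h^{1-d}|\log h|)$ for Lipschitz coefficients.
\end{theorem}

Both particular statements are optimal, even on the diagonal and away from $\{V=\tau\}$.

\begin{theorem}\label{t2}
Let $\omega$ be bounded and non-decreasing, let $\omega(r)/r$ be non-increasing, and let $\limsup_{r\to0}\omega(r)|\log r|=\infty$. Then there are a potential $V$ satisfying \textup{(\ref{reg})}, with $|V|\le\frac12$, and a sequence $h_n\to0$ such that for $A=-h^2\Delta+V$ in $L^2(\bR^d)$
\begin{equation}
e_{h_n}(0,0,1)-e^\W_{h_n}(0,0,1)\ge C^{-1}h_n^{1-d}\omega(h_n)|\log h_n|,\qquad \omega(h_n)|\log h_n|\to\infty .
\end{equation}
\end{theorem}

Now let the coefficients be smooth. Let $r(x,y)$ be the distance in the metric $(g_{jk})=(g^{jk})^{-1}$, and let $S(t,x,y)$ be the action along the short Hamiltonian trajectory of $a$ going from $y$ to $x$ in time $t$. As $t\to0$ (see Subsection~\ref{s41}),
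\begin{equation}\label{taylor}
S(t,x,y)=\frac{r(x,y)^2}{4t}+\sum_{j=0}^5S_j(x,y)t^j+O(t^6).
\end{equation}

\begin{theorem}\label{t3}
Let $d=2$, let the coefficients be smooth, and let $|\tau|\le M$, $x,y\in B(0,\frac12)$. There is $\epsilon>0$ such that, uniformly for $|x-y|\le\epsilon$,
\begin{gather}
e_h(x,y,\tau)=-\frac{\sqrt{\det(g_{jk}(y))}}{8\pi^2h}\int_\Gamma e^{ih^{-1}P(t)}\,\frac{dt}{t^2}+O(h^{-1}),\label{main2}\\
P(t)=\frac{r(x,y)^2}{4t}+\tau t+\sum_{j=0}^5S_j(x,y)t^j,
\end{gather}
where $\Gamma$ is the real line indented below $0$. For $|x-y|\ge\epsilon$ we have $e_h(x,y,\tau)=O(h^{-1})$.
\end{theorem}

\begin{remark}
For smooth coefficients the removal of (\ref{mh}) by rescaling is indicated in \cite[Section 4]{I}, and our Subsection~\ref{s32} borrows the scaling of \cite[Remark 4.1]{I}. What is new here is the exact smoothness threshold and the sharp remainder in the singular zone.
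\end{remark}

\paragraph{Plan of the paper.}
\emph{General idea.} We recover the projector from the resolvent on the line $\Re z=\tau$. For irregular coefficients we do not construct a parametrix. Instead we show that the Green function with pole $y$ is almost invariant under rotations and dilations about $y$, in the spirit of Klainerman's vector field method \cite{K}.

\emph{Section 2.} We carry this out for a slowly varying perturbation of $-\Delta$. Rotations control the \emph{outer zone} $|x-y|\gtrsim|\Im z|^{-1}$, and dilations carry the estimate into the \emph{inner zone}.

\emph{Section 3.} We localize, rescale, and prove Theorems~\ref{t1} and~\ref{t2}.

\emph{Section 4.} We prove Theorem~\ref{t3}. The two leading terms of $\partial_t^3S$ have the same sign, so that one estimate serves in all zones.

\emph{Section 5.} We give an example and discuss sharpness for $d=2$.

\section{Perturbed toy-model}\label{s2}

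For a matrix function $c=(c_{jk})_{0\le j,k\le d}$ put $Q[c]=\sum_{j,k=0}^dD_jc_{jk}D_k$, where $D_0=1$. In this section $H=-\Delta+Q[c]$ acts in $L^2(\bR^d)$, the matrix $c$ is real and symmetric, and
\begin{gather}
c(0)=0,\qquad|c|\le\epsilon_0,\qquad|\nabla c|\le\hbar,\label{c1}\\
|\nabla c(x)-\nabla c(x')|\le\nu\hbar\qquad\text{for }|x-x'|\le\hbar^{-1/2}.\label{c2}
\end{gather}
Here $0<\hbar\le1$, $0\le\nu\le2$, and $\epsilon_0=\epsilon_0(d)$ is small. Let $G(z)=(H-z)^{-1}$, and let $E(\tau)$ be the spectral projector on $(-\infty,\tau)$. For $c=0$ we write $G_0$, $E_0$.

Fix a real radial $\chi\in\sC_0^\infty(\bR^d)$ equal to $1$ for $|\xi|\le3$. Let $\varphi$ be the convolution kernel of $\chi(D)$, and $\varphi_x=\varphi(\cdot-x)$. Our goal is

\begin{proposition}\label{model}
For all $x\in\bR^d$
\begin{equation}\label{kappa}
\bigl|\bigl((E(1)-E_0(1))\varphi,\varphi_x\bigr)\bigr|\le C\kappa,\qquad
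\kappa=\begin{cases}\hbar(1+\nu|\log\hbar|)&d\ge3,\\ \hbar^{3/4}&d=2.\end{cases}
\end{equation}
\end{proposition}

\subsection{Tauberian formula and local estimates}

We use the following form of Pleijel's inequality \cite{P}.

\begin{proposition}\label{taub}
For any self-adjoint $H$ and $\eta_0>0$, with $\eta(s)=\max(s,\eta_0)$,
\begin{multline}
\Bigl|(E(\tau)f_1,f_2)-\tfrac12(f_1,f_2)+\frac1{2\pi}\int_0^\infty\sum_\pm\bigl(G(\tau\pm i\eta(s))f_1,f_2\bigr)\,ds\Bigr|\\
\le C\eta_0^2\,\|G(\tau+i\eta_0)f_1\|\,\|G(\tau+i\eta_0)f_2\|.
\end{multline}
\end{proposition}

\begin{proof}
We use the spectral theorem. At a point $\tau+\mu$ of the spectrum put $q=\eta_0/|\mu|$. The multiplier on the left has modulus $\pi^{-1}\bigl(\arctan q-q/(1+q^2)\bigr)$, which does not exceed $Cq^2/(1+q^2)=C\eta_0^2|\mu-i\eta_0|^{-2}$.
\end{proof}

Until the proof of Proposition~\ref{model} we take $z=1\pm i\eta$ with $\hbar\le\eta\le1$, and write $G=G(z)$, $T=\eta^{-1}$ and $\rho=\langle x\rangle=(1+|x|^2)^{1/2}$. For $v\in\sH^1$ and $m=0,1,\dots$ put
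\[
[v]_m=T^{1/2}\|\langle\cdot/T\rangle^m(H-z)v\|_{\sH^{-1}},\qquad|v|_x=\|v\|_{L^2(B(x,1))}.
\]

\begin{proposition}\label{loc}
Under assumption \textup{(\ref{c1})} the following statements hold.
\begin{enumerate}
\item[(i)] $\|\langle\cdot/T\rangle^mv\|_{\sH^1}\le C_mT^{1/2}[v]_m$.
\item[(ii)] $|v|_x\le C[v]_0$ for all $x$.
\item[(iii)] If $v$ contains only spherical harmonics of degree at most $N$, $N\ge1$, and $\rho\ge\delta T$, then $|v|_x\le C_\delta(N/\rho)^\beta[v]_0$, where $\beta=1$ for $d\ge3$ and $\beta=\frac12$ for $d=2$.
\item[(iv)] $\|G\varphi_x\|\le CT^{1/2}$ and $\|\langle\cdot/T\rangle^mG\varphi\|_{\sH^1}\le C_mT^{1/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By the spectral theorem $\|G\|_{\sH^{-1}\to\sH^1}\le CT$. For $p=\langle\cdot/T\rangle^m$ (approximated first by bounded weights) we have
\begin{equation}\label{wt}
pv=G\bigl(p(H-z)v+[H,p]v\bigr),\qquad\|[H,p]v\|\le C_mT^{-1}\|\langle\cdot/T\rangle^{m-1}v\|_{\sH^1}.
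\end{equation}
Statement (i) follows by induction on $m$.

(b) For $v\in\sH^2$ put $\mathcal E(v)=\|(H-1)v\|\,\|v\|_{\sH^1}+T^{-1}\|v\|_{\sH^1}^2$. Any $v\in\sH^1$ splits as $v'+v''$ with $v'=(H+1)^{-1}(H-z)v$. Then $(H-z)v''=(1+z)v'$, so that $v''\in\sH^2$ and
\begin{equation}\label{split}
\|v'\|_{\sH^1}^2+\mathcal E(v'')\le C[v]_0^2.
\end{equation}
We shall use multipliers of Morawetz--Rellich type (cf.\ \cite{PV}). For a real vector field $X$ and a real function $q$, integration by parts gives
\begin{equation}\label{mult}
|\Re(Q[c]v,X\cdot\nabla v+qv)|\le C\int\Bigl(|\nabla c||X|+|c|\bigl(|\nabla X|+|q|+|\nabla q|\bigr)\Bigr)\bigl(|v|^2+|\nabla v|^2\bigr).
\end{equation}

(c) To prove (ii), move $x$ to the origin. After a linear change of variables and a linear gauge transformation, $H-1=-\Delta-k^2+Q[c']$ with $k^2\ge\frac12$, $c'(0)=0$ and $|\nabla c'|\le C\hbar$. Take $\varrho=(R^2+|\cdot|^2)^{1/2}$, $X=2\nabla\varrho$ and $q=\Delta\varrho-R^2\varrho^{-3}$. For $v\in\sH^2$
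\begin{multline*}
\Re\bigl((-\Delta-k^2)v,X\cdot\nabla v+qv\bigr)\\
=\int\Bigl(2\varrho''(\nabla v,\nabla\bar v)-R^2\varrho^{-3}|\nabla v|^2+\bigl(k^2R^2\varrho^{-3}-\tfrac12\Delta q\bigr)|v|^2\Bigr).
\end{multline*}
Here $\varrho''\ge R^2\varrho^{-3}$, and $|\Delta q|\le C\varrho^{-3}$ with $C$ independent of $R$. For a large fixed $R$ the integral is therefore at least $\int\varrho^{-3}|v|^2$. By (\ref{mult}), $Q[c']$ contributes $O(\hbar\|v\|_{\sH^1}^2)$. Hence $|v|_x^2\le C\mathcal E(v)$, and (\ref{split}) gives (ii).

(d) In view of (ii), it suffices to prove (iii) for $N\le\epsilon_1\rho$ with small $\epsilon_1$. Let $p(r)\ge0$ be a bump function equal to $1$ for $|r-|x||\le1$ and to $0$ for $|r-|x||\ge2$. Take $q=0$ and $X\cdot\nabla=2(\int_0^rp)\partial_r$. With $\nabla_\perp$ denoting the angular gradient,
\[
\Re\bigl((-\Delta-1)v,X\cdot\nabla v\bigr)=\int p\bigl(|v|^2+|\partial_rv|^2-|\nabla_\perp v|^2\bigr)+O\bigl(\rho^{-1}\|v\|_{\sH^1}^2\bigr).
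\]
We apply this and (\ref{mult}) to $v''$. Since $\epsilon_0$ is small, (\ref{split}) yields
\[
\int p|v|^2\le C\int p|\nabla_\perp v|^2+C_\delta[v]_0^2\qquad\text{for all }v\in\sH^1.
\]
For $v$ as in (iii), the first term on the right is at most $C(N/\rho)^2\int p|v|^2$ and is absorbed. On the unit sphere, sums of harmonics of degree at most $N$ satisfy $\|f\|_{L^\infty}^2\le CN^{d-1}\|f\|_{L^2}^2$. Thus $|v|_x^2\le C(N/\rho)^{d-1}\int p|v|^2$, which proves (iii).

(e) By duality (ii) gives $\|Gf\|_{\sH^1}\le CT^{1/2}\|f\|$ for $f$ supported in a unit ball. Summation over unit balls and induction by (\ref{wt}) give (iv).
\end{proof}

\subsection{Rotations and dilations}

Put $u=G\varphi$, $u_0=G_0\varphi$ and $w=u-u_0=-GQ[c]u_0$. Let $Z$ be one of the following operators:
\begin{itemize}
\item a rotation generator $(\Omega x)\cdot\nabla$, with $\Omega$ antisymmetric of norm $1$; then we set $n=0$;
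\item the dilation generator $Z_0=x\cdot\nabla-2z\partial_z+d-2$; then we set $n=2$.
\end{itemize}

\begin{proposition}\label{vf}
Let $\lambda=\hbar T^2$. Then $Zw=v_1+v_2$, where $v_1=-GQ[b_1]u$, the matrix $b_1$ does not depend on $z$, $|b_1|\le C\hbar|x|$, and
\begin{equation}\label{vfe}
[w]_m+[v_1]_m\le C_m\lambda,\qquad[Zv_1]_m\le C_m\lambda(1+\lambda),\qquad[v_2]_m\le C_m(\nu\lambda+n\hbar T^{1/2}).
\end{equation}
\end{proposition}

\begin{proof}
(a) Let $Y$ be the vector field in $x$ contained in $Z$. For locally Lipschitz $b$ we have $(Z+n)Q[b]-Q[b]Z=Q[b^Z]$ on $\sH^2_{\rm loc}$. Here $b^Z=Yb+\ell b$, and $\ell$ is a constant linear map on matrices. Since $(-\Delta-z)Z=(Z+n)(-\Delta-z)$,
\begin{equation}\label{comm}
(H-z)Z=(Z+n)(H-z)-Q[c^Z].
\end{equation}
For rotations $Zu_0=0$. The Fourier transform of $Z_0u_0$ is $-\xi\cdot\nabla\chi/(|\xi|^2-z)$, so $Z_0u_0$ is bounded in the Schwartz space. By (\ref{comm}),
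\[
(H-z)Zw=-Q[c^Z]u-Q[c]Zu_0.
\]

(b) Let $\tilde c$ be a mollification of $c$ at scale $\hbar^{-1/2}$. Then $c^Z=b_1+b_2$ with $b_1=Y\tilde c+\ell c$ and $b_2=Y(c-\tilde c)$. By (\ref{c1}) and (\ref{c2}),
\[
|c|+|b_1|\le C\hbar|x|,\qquad|b_2|\le C\nu\hbar|x|,\qquad|b_1^Z|\le C(\hbar|x|+\hbar^{3/2}|x|^2).
\]
Put $v_1=-GQ[b_1]u$ and $v_2=-G(Q[b_2]u+Q[c]Zu_0)$. Proposition~\ref{loc}(iv), for $H$ and for $-\Delta$, gives the estimates of $w$, $v_1$ and $v_2$. Then Proposition~\ref{loc}(i) gives $\|\langle\cdot/T\rangle^mZu\|_{\sH^1}\le C_mT^{1/2}(1+\lambda)$. Using (\ref{comm}) again,
\[
(H-z)Zv_1=-Q[b_1^Z]u-Q[b_1]Zu-Q[c^Z]v_1,
\]
whence $[Zv_1]_m\le C_m(\lambda+\lambda^{3/2}+\lambda^2)$.

The commutations are legitimate. Indeed, by (\ref{wt}) and elliptic regularity, $u$ and $v_1$ are holomorphic in $z$ with values in $\sH^2$ with any polynomial weight.
\end{proof}

\subsection{Outer zone}

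\begin{proposition}\label{outer}
If $\rho\ge\delta T$, then $|w|_x\le C_\delta\,\kappa T^{3/2}\rho^{-1/2}$.
\end{proposition}

\begin{proof}
(a) We average over rotations with a Jackson kernel. For $\sigma\in SO(d)$ define $\theta\in[0,\pi]$ by $\cos\theta=d^{-1}\operatorname{tr}\sigma$, so that $\theta\asymp|\sigma-I|$. For integers $N\ge1$ put
\[
k_N(\sigma)=a_N\Bigl(\frac{\sin(N\theta/2)}{\sin(\theta/2)}\Bigr)^{2d^2},\qquad\Pi_Nv=\int k_N(\sigma)\,v\circ\sigma\,d\sigma,
\]
with $a_N$ chosen so that $\int k_N\,d\sigma=1$. Then $k_N(\sigma^{-1})=k_N(\sigma)$, and $\int k_N(1+N\theta)^3d\sigma\le C$ because $2d^2>\dim SO(d)+3$. Also $k_N$ is a polynomial of degree at most $d^2N$ in the entries of $\sigma$. By Schur orthogonality, $\Pi_Nv$ contains only harmonics of degree at most $d^2N$.

(b) Write $v\circ\sigma=e^{sZ}v$, with a rotation generator $Z$ and $0\le s\le C\theta$. Conjugation by $e^{sZ}$ changes $c$ by $O(\hbar|s||x|)$. Therefore
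\begin{equation}\label{rot}
[e^{sZ}v]_0\le[v]_0+C\lambda|s|[v]_1 .
\end{equation}
By (\ref{rot}) and (\ref{vfe}), the function
\[
(e^{sZ}+e^{-sZ}-2)w=\int_0^s(e^{s'Z}-e^{-s'Z})v_2\,ds'+\int_0^s\!\int_{-s'}^{s'}e^{s''Z}Zv_1\,ds''ds'
\]
has $[\,\cdot\,]_0$-norm at most $C(1+\lambda s)\bigl(\nu\lambda s+\lambda(1+\lambda)s^2\bigr)$. Integrating against $k_N$ we get
\begin{equation}\label{jack}
[w-\Pi_Nw]_0\le C\frac\lambda N\Bigl(\nu+\frac{N_0}N\Bigr)\qquad\text{for }N\ge N_0:=\lceil1+\lambda\rceil .
\end{equation}

(c) We claim that
\begin{equation}\label{low}
|\Pi_{N_0}w|_x\le C_\delta\min(1,\lambda)(N_0/\rho)^\beta.
\end{equation}
By (\ref{rot}), $[\Pi_{N_0}v]_0\le C[v]_1$. So (\ref{vfe}) and Proposition~\ref{loc}(iii) give (\ref{low}) with the factor $\lambda$ in place of $\min(1,\lambda)$. This suffices if $\rho\le10$, since then $\lambda\le C_\delta$.

If $\rho>10$, take a radial cut-off $\zeta$ at scale $\rho$, equal to $0$ in $B(0,\rho/4)$ and to $1$ outside $B(0,\rho/2)$. Since $(H-z)\zeta u=\zeta\varphi+[H,\zeta]u$, Proposition~\ref{loc}(iv) gives $[\zeta u]_1\le C_\delta$. Hence $|\Pi_{N_0}u|_x=|\Pi_{N_0}\zeta u|_x\le C_\delta(N_0/\rho)^\beta$. The same argument with $c=0$ applies to $u_0$. This proves (\ref{low}).

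(d) Let $N_j=2^jN_0$, and let $J\ge0$ be the first index with $N_J\ge\rho$. Write
\[
w=\Pi_{N_0}w+\sum_{j<J}(\Pi_{N_{j+1}}-\Pi_{N_j})w+(w-\Pi_{N_J}w).
\]
We use (\ref{low}) for the first term. For the others we use (\ref{jack}), with Proposition~\ref{loc}(iii) for the sum and Proposition~\ref{loc}(ii) for the last term. The result is
\[
|w|_x\le C_\delta\sum_{j=0}^J\Bigl(\frac{N_j}\rho\Bigr)^\beta\frac\lambda{N_j}\,(\nu+2^{-j}).
\]
For $d\ge3$ this is at most $C_\delta\hbar T^2\rho^{-1}(1+\nu\log\rho)$, and $\log\rho\le|\log\hbar|+\log_+(\rho/T)$. For $d=2$ it is at most $C_\delta\lambda(N_0\rho)^{-1/2}\le C_\delta\lambda^{3/4}\rho^{-1/2}$. In both cases the proposition follows.
\end{proof}

\subsection{Inner zone}

\begin{proposition}\label{inner}
For all $x$ we have $|w|_x\le C(\kappa\rho^{1/2}T^{1/2}+\nu\hbar T+\hbar^2T^2)$.
\end{proposition}

\begin{proof}
(a) Take $Z=Z_0$ in Proposition~\ref{vf}, and let $v$ be $v_1$ or $w$. The definition of $Z_0$ and the Caccioppoli inequality give, with $C_1=C_1(d)\ge1$,
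\begin{equation}\label{ode}
|\partial_zv|_x\le C_1\rho\sup_{|x'-x|\le2}|v|_{x'}+C_1F,\qquad F=|Z_0v|_x+\rho\|(H-z)v\|_{\sH^{-1}(B(x,2))}.
\end{equation}
Fix $\delta=1/(18C_1)$. Let $\mu(x,T)\ge\hbar$ be non-decreasing in $T$, with $\mu(x',T)\le9\mu(x,T)$ for $|x'-x|\le2$. Suppose that
\begin{equation}\label{hyp}
|v|_x\le C\mu(x,T)\ \text{ for }\rho\ge\delta T,\qquad\int_{1/T}^{\delta/\rho}F\,d\eta\le C\mu(x,T)\ \text{ for }\rho<\delta T.
\end{equation}
Then $|v|_x\le C'\mu$ everywhere. Indeed, $K=\sup_{x,T}|v|_x/\mu$ is finite, and integration of (\ref{ode}) over $1/T\le\eta\le\delta/\rho$ gives $K\le C+C_1C+\frac12K$.

(b) Take $v=v_1$. By Propositions~\ref{vf} and~\ref{loc}(ii),(iv),
\[
|v_1|_x\le C\hbar T^2,\qquad F\le C(\hbar\eta^{-2}+\hbar^2\eta^{-4}+\hbar\rho^2\eta^{-1/2}).
\]
So (\ref{hyp}) holds with $\mu=\hbar\rho^2+\hbar T+\hbar^2T^3$, and $|v_1|_x\le C\mu$.

(c) Take $v=w$. The free Green function is $O(1+|x|^{1-d})$, so $u_0$ and $\nabla u_0$ are uniformly bounded. By (b) and the estimate of $v_2$,
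\[
F\le C(\hbar\rho^2+\hbar\eta^{-1}+\hbar^2\eta^{-3}+\nu\hbar\eta^{-2}).
\]
The integral in (\ref{hyp}) is thus at most $C(\hbar\rho+\hbar\log T+\hbar^2T^2+\nu\hbar T)$. Together with Proposition~\ref{outer} this gives (\ref{hyp}) with $\mu=\kappa\rho^{1/2}T^{1/2}+\nu\hbar T+\hbar^2T^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{model}]
By Propositions~\ref{outer} and~\ref{inner}, for $1\le T\le\hbar^{-1}$
\[
T^{-1}|w|_x\le C\bigl(\kappa\min(\rho/T,T/\rho)^{1/2}+\nu\hbar+\hbar^2T\bigr).
\]
The right-hand side is $O(\kappa)$, and so is its integral against $dT/T$. For $\eta\ge1$ we have $\|w\|\le\eta^{-1}\|Q[c]u_0\|\le C\hbar\eta^{-2}$. Hence, with $\eta_0=\hbar$,
\[
\sup_x\int_0^\infty|w(1\pm i\eta(s))|_x\,ds\le C\kappa.
\]
Summing over unit balls, we may replace $|w|_x$ here by $|(w,\varphi_x)|$. Now apply Proposition~\ref{taub} to $H$ and to $-\Delta$. Its error terms are $O(\hbar)$ by Proposition~\ref{loc}(iv).
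\end{proof}

\section{General case}\label{s3}

\subsection{Preliminary remarks}

We call a self-adjoint operator $H$ an \emph{$\hbar$-operator} if in $B(0,\hbar^{-1})$ it is given by $-\Delta+Q[c]$, with $c$ satisfying (\ref{c1}) there. It need not be semibounded. Let $e(x,y,\tau)$ be the kernel of its spectral projector. Let $\psi_x$ be $\varphi_x$ multiplied by the indicator of $B(x,\frac1{50\hbar})$; then $\|\psi_x-\varphi_x\|\le C\hbar$. In this subsection all cut-offs satisfy $|\partial^\alpha\zeta|\le C_\alpha\hbar^{|\alpha|}$.

\begin{proposition}\label{source}
Let $H$ be an $\hbar$-operator, $|x|,|y|\le\frac1{4\hbar}$ and $\tau\le2$. Then $e$ is continuous in $x,y$, and
\[
|e(x,y,\tau)|\le C,\qquad|e(x,y,\tau)-(E(\tau)\psi_y,\psi_x)|\le C\hbar,\qquad|e(x,y,-1)|\le C\hbar^2.
\]
\end{proposition}

\begin{proof}
Since $e(x,y,\tau)=(E(\tau)\delta_y,E(\tau)\delta_x)$, it suffices to show that a unit vector $v\in\operatorname{Ran}E(\tau)$ satisfies $|v(x)|+|\nabla v(x)|\le C$, and that
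\[
|v(x)-(v,\psi_x)|\le C\hbar\ \text{ if }\tau=2,\qquad|v(x)|\le C\hbar\ \text{ if }\tau=-1.
\]
By density we may assume that $v$ has bounded spectral support. Put $v(s)=e^{sH}v$. Then $\|v(s)\|\le e^{\tau s}$ for $s\ge0$, and $v(s)$ solves a parabolic equation in the time $-s$. For Lipschitz coefficients, the interior estimates \cite{LSU} bound a solution and its gradient at the centre of the top of a cylinder by its $L^2$-norm in that cylinder. Hence $|v(s)|+|\nabla v(s)|\le Ce^{\tau s}$ in $B(0,\frac3{4\hbar})$. Let $\zeta$ be a cut-off supported in this ball and equal to $1$ in $B(0,\frac1{2\hbar})$.

Let $H_x=-\Delta+Q[c(x)]$ be the operator with frozen coefficients. Put $\chi_2=\chi$ and $\chi_{-1}=0$. The symbol of $H_x$ is at least $\tau+\frac12$ on $\supp(1-\chi_\tau)$. So the convolution kernel $k_s$ of $e^{-sH_x}(1-\chi_\tau(D))$ satisfies
\[
\int\langle x'\rangle\bigl(|k_s|+|\nabla k_s|\bigr)\,dx'\le Cs^{-1/2}e^{-(\tau+1/4)s}.
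\]
Further,
\[
\partial_s\bigl(k_s*\zeta v(s)\bigr)=k_s*\bigl(Q[c-c(x)]\zeta v(s)-[H,\zeta]v(s)\bigr).
\]
At the point $x$ the right-hand side is $O(\hbar s^{-1/2}e^{-s/4})$. Integration over $s>0$ gives $v(x)=(\chi_\tau(D)\zeta v)(x)+O(\hbar)$, as required.
\end{proof}

\begin{proposition}\label{local}
Let $|\tau|\le1$, and let $f_1,f_2$ be supported in $B(0,\frac1{3\hbar})$. Let $\tilde H$ be an $\hbar$-operator such that
\begin{equation}\label{star}
\|\tilde G(\tau\pm i\eta)f_j\|^2\le\frac K{\hbar\eta}\qquad\text{for }\eta\ge\hbar,\ j=1,2.
\end{equation}
\begin{enumerate}
\item[(i)] If an $\hbar$-operator $H$ has the same coefficients as $\tilde H$ in $B(0,\frac1{2\hbar})$, then\\ $|(E(\tau)f_1,f_2)-(\tilde E(\tau)f_1,f_2)|\le CK$.
\item[(ii)] If $\operatorname{dist}(\supp f_1,\supp f_2)\ge\frac1{5\hbar}$, then $|(\tilde E(\tau)f_1,f_2)|\le CK$.
\end{enumerate}
\end{proposition}

\begin{proof}
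In case (ii) put $H=\tilde H$. Take a cut-off $\zeta$ supported in $B(0,\frac1{2\hbar})$ and equal to $1$ in the $\frac1{20\hbar}$-neighbourhood of $\supp f_1$. In case (i) we require the same for $f_2$; in case (ii) we require $\zeta f_2=0$. Take another cut-off $\theta$, equal to $1$ in the $\frac1{100\hbar}$-neighbourhood of $\supp\nabla\zeta$ and to $0$ in that of $\supp f_1$.

Let $u=\tilde Gf_1$. The Caccioppoli inequality is uniform in $\eta$, as its proof uses only real parts. Applying it twice,
\[
\|[\tilde H,\zeta]u\|\le C\hbar\|\theta u\|\le C\hbar\eta^{-1}\|[\tilde H,\theta]u\|\le C\hbar^2\eta^{-1}\|u\|.
\]
We also have $Gf_1=\zeta u-G[\tilde H,\zeta]u$. In case (i) this identity and its analogue for $f_2$ show that (\ref{star}) holds for $H$, with $CK$ in place of $K$. In both cases it follows that
\[
|(Gf_1,f_2)-(\tilde Gf_1,\zeta f_2)|\le CK\hbar\eta^{-2}.
\]
Proposition~\ref{taub} with $\eta_0=\hbar$ completes the proof.
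\end{proof}

If $\tilde H$ is an operator of Section~\ref{s2} and $\tau=1$, then by Proposition~\ref{loc}(iv) the functions $\psi_x$ satisfy (\ref{star}) with $K=C\hbar$. So, for $H$ as in Proposition~\ref{local}(i),
\begin{equation}\label{red}
e(x,0,1)=(\tilde E(1)\varphi,\varphi_x)+O(\hbar)\qquad\text{for }|x|\le\tfrac1{4\hbar}.
\end{equation}

\subsection{Proof of Theorem~\ref{t1}}\label{s32}

(a) \emph{Rescaling.} Let $g=(g^{jk}(y))$. With a large $C_1=C_1(d,M)$ put
\[
\gamma=\max\bigl(|\tau-V(y)|,\ 4C_1|g^{-1/2}(x-y)|,\ (C_1h)^{2/3}\bigr),\qquad\hbar=C_1h\gamma^{-3/2}\le1.
\]
We choose $\epsilon$ so small that $\gamma\le2M$. A linear gauge transformation makes $V_j(y)=0$, and it multiplies $e_h$ and $e_h^\W$ by the same unimodular factor. Substitute $x'=y+h\gamma^{-1/2}g^{1/2}X'$, and put
\[
H=\gamma^{-1}(A-V(y)),\qquad\tau'=\gamma^{-1}(\tau-V(y))\in[-1,1].
\]
Then $y$ becomes $0$, and $x$ becomes a point $X$ with $|X|\le\frac1{4\hbar}$. The ball $B(0,\hbar^{-1})$ corresponds to a subset of $B(0,1)$.

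The rescaled metric, vector potential and potential have gradients $O(h\gamma^{-1/2})$, $O(h\gamma^{-1})$ and $O(h\gamma^{-3/2})$. All three are $O(\hbar/C_1)$, so $H$ is an $\hbar$-operator. A distance $\hbar^{-1/2}$ corresponds to at most $CC_1^{-1/2}\gamma^{1/4}h^{1/2}\le h^{1/2}$ in the original variables. Multiplying $c$ by a cut-off equal to $1$ in $B(0,\frac1{2\hbar})$, we therefore get an operator $\tilde H$ of Section~\ref{s2} with $\nu=\min(2,\omega(h^{1/2})+\hbar^{1/2})$.

Let $e^\W$ be the Weyl expression of $H$. We have to prove $|(e-e^\W)(X,0,\tau')|\le CK$, where
\[
K=h\gamma^{-d/2}\bigl(1+\omega(h^{1/2})|\log h|\bigr)\ \text{ for }d\ge3,\qquad K=h^{2/3}\gamma^{-1}\ \text{ for }d=2.
\]
Note that $\hbar\le\kappa\le CK$. The domain of integration in (\ref{weyl}) is empty or is an ellipsoid $\xi_0+bB(0,1)$ with symmetric $b$. In the second case
\begin{equation}\label{bessel}
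e^\W(X,0,\tau')=e^{iX\cdot\xi_0}\det b\;j(|bX|),\qquad|j(r)|+|j'(r)|\le C\langle r\rangle^{-(d+1)/2},
\end{equation}
where $j(r)=(2\pi r)^{-d/2}J_{d/2}(r)$.

(b) \emph{Close points.} If $\gamma=(C_1h)^{2/3}$, then $\hbar=1$ and both kernels are $O(1)=O(K)$. If $\tau'=-1$, then $e^\W=0$ and $e=O(\hbar^2)$ by Proposition~\ref{source}.

If $\tau'=1$, then (\ref{red}) and Proposition~\ref{model} give $e(X,0,1)=j(|X|)+O(\kappa)$. In (\ref{bessel}) we now have $|\xi_0|+|b-I|\le C\hbar|X|/C_1$. Therefore
\[
|e^\W(X,0,1)-j(|X|)|\le C\langle X\rangle^{-(d+1)/2}\min(1,\hbar\langle X\rangle^2)\le C\kappa.
\]
In particular the theorem is proved for $x=y$, for every $M$.

(c) \emph{Distant points.} It remains to consider $|X|=\frac1{4\hbar}$. In (\ref{bessel}), $b$ is a bounded multiple of a matrix close to $I$, so $e^\W=O(|X|^{-(d+1)/2})=O(\hbar)$.

Apply the diagonal case of the theorem, with $3M$ in place of $M$, at the points $x$, $y$ and the energies $\tau\pm\gamma s$, $0<s\le1$. For $d\ge2$ the diagonal Weyl expression is Lipschitz in the energy. By Proposition~\ref{source}, the spectral measures of $\psi_0$ and $\psi_X$ therefore give mass at most $C(s+K)$ to $(\tau'-s,\tau'+s)$. For $s>1$ this is trivial. Hence, for $f=\psi_0,\psi_X$ and $\eta\ge\hbar$,
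\[
\|G(\tau'\pm i\eta)f\|^2\le C(\eta+K)\eta^{-2}\le CK(\hbar\eta)^{-1}.
\]
Propositions~\ref{local}(ii) and~\ref{source} give $e(X,0,\tau')=O(K)$. \qed

\subsection{Proof of Theorem~\ref{t2}}

We use a potential oscillating at twice the wave number, as in the Wigner--von Neumann example.

(a) Let $z=k^2=1+i\eta$, $0<\eta\le1$, and $r=|X|\ge1$. The function $u_0=G_0(z)\varphi$ differs from the free Green function by $O(r^{-\infty})$. By the asymptotics of Hankel functions,
\[
u_0=\beta_dk^{(d-3)/2}r^{(1-d)/2}e^{ikr}\bigl(1+O(r^{-1})\bigr)+O(r^{-\infty}),\qquad\beta_d\ne0.
\]
Since $k=1+\frac i2\eta+O(\eta^2)$ and $\Im k\ge\frac14\eta$,
\begin{equation}\label{lind}
\Re\int_0^1u_0^2\,d\eta=r^{-d}\vartheta(r)+O(r^{-d-1}),\qquad\vartheta(r)=\Re(\beta_d^2e^{2ir}).
\end{equation}

(b) Starting from a small $h_0$, choose $h_n\le h_{n-1}^4$ with $\omega(h_n)|\log h_n|\ge n/h_{n-1}$. Take $0\le\zeta_n\le1$ with uniformly bounded derivatives, supported in $[1,h_n^{-1/2}]$ and equal to $1$ on $[2,h_n^{-1/2}-1]$. With a small $\epsilon_1>0$ put
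\[
W_n(X)=\epsilon_1h_n\omega(h_n)\zeta_n(|X|)\vartheta(|X|),\qquad V(x)=\sum_{n\ge1}W_n(x/h_n).
\]
The terms of $V$ have disjoint supports. Over a distance $s$, the gradient of the $n$-th term changes by at most $C\epsilon_1\omega(h_n)\min(1,s/h_n)\le C\epsilon_1\omega(s)$. So $V$ satisfies (\ref{reg}), $|V|\le\frac12$ and $V(0)=0$.

(c) Let $h=h_n$, $X=x/h$ and $\hbar=h/h_{n-1}$. In $B(0,\hbar^{-1})$ the operator $A$ coincides with $\tilde H=-\Delta+W$, where $W$ is the sum of the terms with index at least $n$. Here $W=O(h)$, and $W=W_n$ for $|X|\ge1$. By (\ref{red}),
\[
h^d(e_h-e_h^\W)(0,0,1)=\bigl((\tilde E(1)-E_0(1))\varphi,\varphi\bigr)+O(\hbar).
\]
Since $\|u_0\|^2\le C/\eta$, the resolvent identity gives
\[
\bigl((\tilde G-G_0)\varphi,\varphi\bigr)=-\int Wu_0^2\,dX+O(h^2\eta^{-2}).
\]
The last integral is $O(h\eta^{-2})$ for $\eta\ge1$ and $O(h^{1/2})$ for $\eta\le1$. Proposition~\ref{taub} with $\eta_0=\hbar$ and (\ref{lind}) now yield
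\[
h^d(e_h-e_h^\W)(0,0,1)=\frac{\epsilon_1h\omega(h)}\pi\int\zeta_n\vartheta^2|X|^{-d}\,dX+O(h/h_{n-1}).
\]
The integral is at least $C^{-1}|\log h|$. By the choice of $h_n$, the first term dominates for large $n$. \qed

\section{Smooth coefficients in dimension 2}\label{s4}

In this section $|t|\le t_0$ and $|x-y|\le2\epsilon$. We choose first $\epsilon$ and then $t_0$ sufficiently small. We write $r=r(x,y)$ and $\phi(t)=S(t,x,y)+\tau t$.

\subsection{Hamiltonian trajectories}\label{s41}

Parametrize a trajectory of duration $t$ by $s\in[0,1]$. Then $tS(t,x,y)$ is the critical value of
\begin{equation}\label{act}
\int_0^1\Bigl(\tfrac14\sum g_{jk}(q)q_j'q_k'+t\sum V_j(q)q_j'-t^2V(q)\Bigr)ds,\qquad q(0)=y,\quad q(1)=x.
\end{equation}
For $t=0$ the extremals are geodesics. By the implicit function theorem the short extremal $q$, and hence $tS$, are smooth in $(t,x,y)$, for both signs of $t$. At $t=0$ we have $tS=r^2/4$, which gives (\ref{taylor}). Also $\partial_tS+a(x,\nabla_xS)=0$.

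\begin{proposition}\label{phase}
Let $F\ge0$ be defined by $F^2=\sum g^{jk}\partial_jV\partial_kV$ at the point $y$. Both $\phi$ and $P$ have the form
\begin{equation}\label{form}
\frac{r^2}{4t}+\sum V_j(y)(x_j-y_j)+(\tau-V(y))t-\frac{F^2t^3}{12}+r^2\alpha_1(t)+rFt\,\alpha_2(t)+F^2t^4\alpha_3(t),
\end{equation}
where the $\alpha_i$ and their $t$-derivatives are bounded uniformly in $x,y$.
\end{proposition}

\begin{proof}
Subtracting constants, we may assume that $V_j(y)=V(y)=0$. In (\ref{act}) write the linear part of $t^2V(q)$ as $p\cdot(q-y)$, and treat $p=t^2\nabla V(y)$ as an independent small parameter. The critical value $\Psi(t,x,p)$ is smooth. For $x=y$, $p=0$ the extremal is constant, so $\Psi$ and $\nabla_{x,p}\Psi$ vanish there for every $t$. Now decompose
\[
\Psi(t,x,p)=\Psi(t,x,0)+\Psi(t,y,p)+\Psi_1 .
\]
The first term is $r^2/4+tr^2\alpha_1$. The term $\Psi_1$ is a bilinear form in $x-y$ and $p$ with smooth coefficients, and gives $rFt^2\alpha_2$. The second term is a quadratic form in $p$ with coefficients smooth in $(t,p)$. At $t=0$, $x=y$ the extremal is $q=y+s(1-s)(g^{jk}(y))p+O(|p|^2)$, so that
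\[
\Psi(0,y,p)=-\tfrac1{12}\sum g^{jk}(y)p_jp_k+O(|p|^3).
\]
This proves (\ref{form}) for $\phi$. To obtain $P$, replace the $\alpha_i$ by their Taylor polynomials.
\end{proof}

\begin{proposition}\label{osc}
For $x\ne y$ and any set $I=\{t_1\le|t|\le t_2\}$, $0<t_1<t_2\le t_0$,
\begin{equation}\label{osce}
\Bigl|\int_Ie^{i\phi/h}\frac{dt}t\Bigr|+\Bigl|\int_I\bigl(e^{i\phi/h}-e^{iP/h}\bigr)\frac{dt}{t^2}\Bigr|\le C.
\end{equation}
The same holds with an additional even factor of bounded supremum and total variation.
\end{proposition}

\begin{proof}
(a) Let $\phi_\theta=\theta\phi+(1-\theta)P$, $0\le\theta\le1$. By (\ref{form}),
\begin{equation}\label{third}
-\phi_\theta'''=\tfrac32r^2t^{-4}+\tfrac12F^2+O(r^2+rF+F^2|t|)\ge\tfrac14(r^2t^{-4}+F^2).
\end{equation}
Recall van der Corput's lemma \cite[Chapter VIII, \S1.2]{St}: if $f$ is real and $|f'''|\ge\Lambda$ on an interval, then $|\int e^{if}b\,dt|\le C\Lambda^{-1/3}(\sup|b|+\int|b'|\,dt)$ on that interval.

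(b) For the first integral we argue as Stein and Wainger do for polynomial phases \cite{SW}. Put $m(t)=h^{-1}(r^2|t|^{-1}+F^2|t|^3)$. The set $\{m\le1\}$ consists of two symmetric intervals, and $\int_{\{m\le1\}}m\,dt/|t|\le C$. On this set $\phi/h$ differs from an affine function by $O(m)$. For an affine phase the integral reduces to a sine integral, which is bounded.

On $\{m>1\}$, a dyadic piece $|t|\asymp T$ contributes $O(m(T)^{-1/3})$ by (\ref{third}). These contributions have a bounded sum.

(c) Put $\Lambda=h^{-1}(r^2+F^2)$. By (\ref{third}), the piece $|t|\asymp T$ contributes $O(\Lambda^{-1/3}T^{-2})$ to the second integral. On the other hand,
\[
e^{i\phi/h}-e^{iP/h}=ih^{-1}(\phi-P)\int_0^1e^{i\phi_\theta/h}d\theta .
\]
By (\ref{form}), $h^{-1}(\phi-P)=O(\Lambda t^6)$, and its derivative is $O(\Lambda|t|^5)$. So the same piece is also $O(\Lambda^{2/3}T^4)$. The sum of $\min\bigl((\Lambda T^6)^{-1/3},(\Lambda T^6)^{2/3}\bigr)$ over dyadic $T$ is bounded.

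The last assertion follows by integration by parts.
\end{proof}

\subsection{Resolvent as an oscillatory integral}

Now $G(z)=(A-z)^{-1}$. Since $d=2$, the vector $G(z)\delta_y$ lies in $L^2$ and is continuous in $y$. Put $N_y(\eta)=\|G(\tau\pm i\eta)\delta_y\|$. Take an even $\bar\chi\in\sC_0^\infty(-t_0,t_0)$ equal to $1$ for $|t|\le t_0/2$, and $\zeta\in\sC_0^\infty(B(0,2\epsilon))$ equal to $1$ in $B(0,\epsilon)$.

\begin{proposition}\label{par}
There is an amplitude $b(t,x,y,h)$, bounded with all its derivatives in $t,x,y$, such that $b(0,y,y,h)=\sqrt{\det(g_{jk}(y))}$ and, for $x\ne y$ in $B(0,\frac12)$ and $\eta\ge h$,
\begin{multline}\label{green}
G(x,y,\tau\pm i\eta)=\frac{\zeta(x-y)}{4\pi h^2}\int_0^{\pm\infty}\bar\chi(t)\,e^{(i\phi-\eta|t|)/h}\,b\,\frac{dt}t\\
+O\bigl(he^{-t_0\eta/(2h)}N_x(\eta)N_y(\eta)+h\eta^{-2}\bigr).
\end{multline}
For $|x-y|\ge\epsilon$ the first term is $O(h\eta^{-2})$.
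\end{proposition}

\begin{proof}
(a) We use Hadamard's construction (cf.\ \cite{F}):
\[
U(t)=(4\pi iht)^{-1}e^{iS/h}b,\qquad b=\sum_{j=0}^4(iht)^jb_j(t,x,y).
\]
Let $\mathbf w(t,x)=q'(1)$, $k=\frac12\operatorname{div}_x\mathbf w-1$ and $L=\sum\partial_jg^{jk}\partial_k$. Note that $k(0,y)=0$. The transport equations are
\[
(t\partial_t+\mathbf w\cdot\nabla_x+k+j)b_j=Lb_{j-1},\qquad b_{-1}=0.
\]
Along the curve $s\mapsto(st,q(s))$ the field $t\partial_t+\mathbf w\cdot\nabla_x$ equals $s\partial_s$. So there are smooth solutions
\[
b_0=\sqrt{\det(g_{jk}(y))}\,\exp\Bigl(-\int_0^1k(st,q(s))\frac{ds}s\Bigr),\qquad b_j=b_0\int_0^1s^{j-1}\frac{Lb_{j-1}}{b_0}(st,q(s))\,ds.
\]
Then $(ih\partial_t-A)U=(4\pi)^{-1}h^2(iht)^3e^{iS/h}Lb_4$. By stationary phase, $\zeta U(t)\to\delta_y$ in distributions as $t\to\pm0$.

(b) We treat $z=\tau+i\eta$; the other sign is symmetric. For $\sigma\ge0$ put
\[
Y(\sigma)=\zeta\,\frac ih\int_0^\infty\bar\chi(t+\sigma)e^{itz/h}U(t)\,dt .
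\]
For $t\le r/C$ we have $|\phi'|\asymp r^2t^{-2}$. An integration by parts shows that, for fixed $h$ and $z$, the integral converges when $r>0$, and its truncations are $O(1+|\log r|)$. So it converges in $L^2$, and so do its $\sigma$-derivatives. Applying $A-z$ and integrating by parts, we get
\begin{equation}\label{Y}
(A-z)Y=\bar\chi(\sigma)\delta_y-ih\partial_\sigma Y+f(\sigma),\qquad\|f(\sigma)\|_{\sC^2}\le Ch^4\eta^{-2},
\end{equation}
with compactly supported $f$. Indeed, $f$ has two parts. The first comes from $(ih\partial_t-A)U$, whose $\sC^2$-norm is $O(h^3t)$. The second comes from $[A,\zeta]$ and is supported where $|x-y|\ge\epsilon$. There $|\phi'|\asymp t^{-2}$ for all $t\le t_0$, so each integration by parts gains a factor $ht(1+\eta t/h)$, while each subsequent $x$-derivative costs $(ht)^{-1}$. This also proves the last assertion of the proposition.

(c) Pair (\ref{Y}) with $e^{i\sigma(A-\bar z)/h}v$, where $v$ is in the domain of $A$, and integrate in $\sigma$. Since $Y(\sigma)=0$ for $\sigma\ge t_0$,
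\[
Y(0)=\frac ih\int_0^{t_0}e^{-i\sigma(A-z)/h}\bigl(\bar\chi(\sigma)\delta_y+f(\sigma)\bigr)\,d\sigma.
\]
By ellipticity $|v(x)|\le Ch^{-2}(\|v\|+\|Av\|)$, so $f$ contributes $O(h\eta^{-2})$ pointwise. Finally, two integrations by parts give, for real $\mu$,
\[
\Bigl|\frac1{\mu-z}-\frac ih\int_0^{t_0}\bar\chi(\sigma)e^{-i\sigma(\mu-z)/h}d\sigma\Bigr|\le\frac{Che^{-t_0\eta/(2h)}}{|\mu-z|^2}.
\]
The spectral theorem and the Cauchy--Schwarz inequality now give (\ref{green}).
\end{proof}

\subsection{Proof of Theorem~\ref{t3}}

(a) The kernel of $G(\tau+i\eta)-G(\tau-i\eta)$ is continuous and equals $2i\eta N_y^2$ on the diagonal. Subtract the two formulas (\ref{green}), write $b=b|_{t=0}+O(t)$, apply Proposition~\ref{osc}, and let $x\to y$. We get $\eta N_y^2\le Ch^{-2}+ChN_y^2$. So, with a large $C_0$,
\begin{equation}\label{cl}
N_y(\eta)^2\le Ch^{-2}\eta^{-1}\qquad\text{for }\eta\ge\eta_0:=C_0h.
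\end{equation}

(b) Apply Proposition~\ref{taub} to test functions $f_1,f_2$ with disjoint supports. By (\ref{cl}), its error and the integrated error of (\ref{green}) are $O(h^{-1}\|f_1\|_{L^1}\|f_2\|_{L^1})$. This proves the statement for $|x-y|\ge\epsilon$. Next, uniformly in $R>\eta_0$,
\[
\int_0^Re^{-\eta(s)|t|/h}ds=\frac h{|t|}\Bigl((1+C_0|t|)e^{-C_0|t|}-e^{-R|t|/h}\Bigr)=\frac h{|t|}\bigl(1-e^{-R|t|/h}+O(t^2)\bigr).
\]
So, for $0<|x-y|\le\epsilon$, the main term of (\ref{green}) on $0\le s\le R$ contributes to $e_h$ the amount
\[
-\frac1{8\pi^2h}\int_{-t_0}^{t_0}\bar\chi b\,e^{i\phi/h}\bigl(1-e^{-R|t|/h}\bigr)\frac{dt}{t^2}+O(h^{-1}).
\]
Write $\bar\chi b=b^0+b^1t+O(t^2)$. By Proposition~\ref{osc} we may keep only $b^0$ and replace $\phi$ by $P$. The error is $O(h^{-1})$, uniformly in $R$.

(c) On each half-interval the integrand is now holomorphic, and $e^{ir^2/(4ht)}$ decays as $t\to0$ along rays in the lower half-plane. By Jordan's lemma we may bend the half-intervals so that they meet $0$ along $\arg t=-\pi/4$ and $\arg t=-3\pi/4$. Then we let $R\to\infty$; the convergence is locally uniform in $x\ne y$. The resulting path can be moved off $0$, and the rays $|t|\ge t_0$ add $O(1)$ to the integral. Since the test functions were arbitrary,
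\[
e_h(x,y,\tau)=-\frac{b^0}{8\pi^2h}\int_\Gamma e^{iP/h}\frac{dt}{t^2}+O(h^{-1})\qquad\text{for }0<|x-y|\le\epsilon.
\]

(d) We have $b^0=\sqrt{\det(g_{jk}(y))}+O(r)$. Take the indentation of $\Gamma$ to be a half-circle of radius $\epsilon_1r$ with small $\epsilon_1$. On it $\Im P\ge|\Im t|\bigl(r^2/(4|t|^2)-C\bigr)\ge0$. So the integral is $O(r^{-1})$, and (\ref{main2}) follows for $x\ne y$. The kernel $e_h$ and the main term are continuous, so (\ref{main2}) holds for $x=y$ as well. \qed

\section{Final remarks}

\begin{remark}
The coefficients $S_j$ are found by quadratures. Let $A=-h^2\Delta+V$ and $x_s=y+s(x-y)$, and let $p(s)$ solve $p''=-2\nabla V(x_s)$, $p(0)=p(1)=0$. The extremal of (\ref{act}) is $x_s+t^2p(s)+O(t^4)$. Hence $S_0=S_2=S_4=0$ and
\[
S_1=-\int_0^1V(x_s)\,ds,\quad S_3=-\frac12\int_0^1\nabla V(x_s)\cdot p\,ds,\quad S_5=-\frac12\int_0^1V''(x_s)(p,p)\,ds.
\]
\end{remark}

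\begin{remark}
For $d=2$ neither remainder can be improved by using another main term continuous in $\tau$.
\begin{enumerate}
\item[(i)] For $-h^2\Delta+|x|^2$ the function $e_h(0,0,\cdot)$ jumps by $(\pi h)^{-1}$ at each $\tau=(4n+2)h$. So Theorem~\ref{t3} is sharp.
\item[(ii)] For $-h^2\Delta+|x|$ the jump at the lowest eigenvalue is, by scaling, a positive constant times $h^{-4/3}$. So Theorem~\ref{t1} is sharp in the Lipschitz class.
\end{enumerate}
We have not determined the least smoothness that allows the remainder $O(h^{-1})$ for $d=2$.
\end{remark}

\end{document}
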